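\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cz}{\CC\llbracket z\rrbracket}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
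\newcommand{\kI}{\mathcal{I}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\lar}{\longrightarrow}

\title[Spectral sheaves via two commuting matrices]{Spectral sheaves of rank two and genus one via two commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burban and Zheglov which determines the spectral sheaf of a commutative algebra of ordinary differential operators of rank two and genus one. The sheaf is read off from two commuting $2\times 2$ matrices, computed by hand. Smooth, nodal and cuspidal spectral curves are treated together, and Gr\"unbaum's formulae for the coefficients are derived along the way.
\end{abstract}

\maketitle

This article concerns commutative subalgebras of $\gD=\Cz[\partial]$ generated by operators $L$ and $M$ of orders four and six which satisfy a Weierstra\ss{} equation. A well--known example is due to Dixmier \cite{Dixmier}:
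\begin{equation}\label{E:Dixmier}
L=D^2+2z,\qquad M=2D^3+3(zD+Dz),\qquad D=\partial^2+z^3+\kappa,
\end{equation}
where $\kappa\in\CC$ and $M^2=4L^3-4\kappa$. Such an algebra $\gB$ determines a cubic curve $X$ and a torsion free sheaf $\kF$ of rank two on $X$, its \emph{spectral sheaf}; see \cite{Mumford}. Krichever and Novikov \cite{KN} found the operators $L$ for which $X$ is smooth, and Gr\"unbaum \cite{Grun} gave formulae covering all cubics.

\smallskip
\noindent
\textbf{Problem}. Determine $\kF$ from the coefficients of $L$.

\smallskip
For smooth $X$, this was done by Previato and Wilson \cite{PrW}. The singular case is the main result of Burban and Zheglov \cite[Lemma 3.6, Theorems 3.7, 3.11, 3.16 and Section 3.5]{BZ}. They replace $\kF$ by its Fourier--Mukai transform, the torsion sheaf $T$ in the sequence
\begin{equation}\label{E:main}
0\lar \kO^2\lar \kF\lar T\lar 0.
\end{equation}
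They find the support of $T$ from the greatest common divisor of $L-\lambda$ and $M-\mu$, using Fuchs theory and a computation of Latham reported in \cite{PrW}. Over smooth points they appeal to \cite{PrW}. Over the singular point they identify $T$ by deforming $\gB$ in several ways, which requires relative spectral data, the relative Fourier--Mukai transform and a Hilbert scheme. We know of no other proof. In later work, Previato, Rueda and Zurro \cite{PRZ} computed fibres of spectral sheaves by subresultants, and Guo and Zheglov \cite{GZ} parametrized spectral sheaves by normal forms of operators and matched their parameters with the list of \cite{BZ}.

We keep the idea of passing to $T$, but compute this module directly. It is a two--dimensional quotient of $\gD$, on which $L$ and $M$ act by right multiplication. Finding the action therefore takes four products of operators. For $L=(\partial^2+\frac12c_2)^2+c_1\partial+\partial c_1+c_0$, the matrix of $L$ is the value at $z=0$ of
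$$
\frac12\begin{pmatrix} c_1'-c_0 & -2c_1\\ c_1''+c_1c_2 & -c_1'-c_0\end{pmatrix},
$$
and there is a similar formula for $M$. The whole classification follows from these two matrices. No greatest common divisors, local exponents, deformations or derived categories occur, and no result of \cite{BZ}, \cite{PrW} or \cite{Grun} is assumed. We need only square roots of pseudo--differential operators, Serre duality and two textbook facts of commutative algebra. The separate results of \cite{BZ} on rank three are not discussed.

Section \ref{S:matrices} contains the computation of the matrices. Section \ref{S:sheaves} explains how to pass from $T$ back to $\kF$. The classification is stated and proved in Section \ref{S:main}, as Theorems \ref{T:sa} and \ref{T:nsa}.

\smallskip
\noindent
\textit{List of notations}.

\smallskip
\noindent
1.~Juxtaposition always means the product of operators, and $g'$ is the derivative of a series $g$. The differential part of a pseudo--differential operator $P$ is $P_+$.

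\smallskip
\noindent
2.~We write $h(x)=4x^3-g_2x-g_3$. The affine curve $y^2=h(x)$ is $X_0$, its projective closure is $X=X_0\cup\{p\}$, and $\imath(x,y)=(x,-y)$. The singular point of $X$, if there is one, is $s$. A point $q\in X_0$ has maximal ideal $\idm_q$ and residue field $\CC_q$. Finite dimensional modules over the coordinate ring of $X_0$ are regarded as torsion sheaves on $X$.

\section{The spectral module and its torsion quotient}\label{S:matrices}

\subsection{The spectral sheaf}
Let $\gB\subset\gD$ be a normalized elliptic commutative subalgebra of rank two and genus one. Once the spectral curve is put into Weierstra\ss{} form, this means that $\gB=\CC[L,M]$ with
$$
L=\partial^4+a_2\partial^2+a_1\partial+a_0,\qquad M=2\partial^6+\dots,\qquad M^2=h(L).
$$
We identify $\Spec(\gB)$ with $X_0$ by $x=L$, $y=M$. The order of an element of $\gB$ is twice the order of its pole at $p$. There are unique $u,v,w\in\Cz$ such that
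$$
L=D^2+E,\qquad D=\partial^2+u,\qquad E=v\partial+\partial v+w=2v\partial+v'+w.
$$
In the notation of \cite{Grun,PrW,BZ}, we have $c_2=2u$, $c_1=v$ and $c_0=w$.

\begin{definition}
The \emph{spectral module} is $F=\gD/z\gD\cong\CC[\partial]$, with $\gB$ acting by right multiplication. A \emph{spectral sheaf} is a torsion free coherent sheaf $\kF$ on $X$ with $\Gamma(X_0,\kF)=F$ and $\Gamma(X,\kF)=\langle 1,\partial\rangle_\CC$.
\end{definition}

This is the definition used in \cite{BZ}. Existence and uniqueness will follow from Lemmas \ref{L:T} and \ref{L:G}. Let $N\subset\gD$ be the left $\Cz$--module spanned by $\gB$ and $\partial\gB$. It is stable under right multiplication by $\gB$. Put
$$
T=\gD/(N+z\gD).
$$

\begin{lemma}\label{L:T}
The classes of $D$ and $\partial D$ form a basis of $\gD/N$ over $\Cz$, and of $T$ over $\CC$. A spectral sheaf exists, and every spectral sheaf fits into an exact sequence \eqref{E:main}.
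\end{lemma}

\begin{proof}
Let $P$ run through the basis $L^i,L^iM$ $(i\ge0)$ of $\gB$, whose orders are $0,4,6,8,\dots$. The operators $P$ and $\partial P$, together with $D$ and $\partial D$, have constant leading coefficients, and each order occurs exactly once. So they form a basis of $\gD$ over $\Cz$. This proves the first claim. It also shows that $1$ and $\partial$ freely generate a $\gB$--submodule of $F$ with quotient $T$.

Extend $F$ across $p$ by declaring $1,\partial$ to be a basis near $p$. Choose $0\ne P\in\gB$ annihilating $T$. For $\phi\in F$, write $\phi P=1\cdot P_0+\partial\cdot P_1$ with $P_i\in\gB$. Orders in $\gB$ are even, so $\deg\phi+\ord P=\max(\ord P_0,1+\ord P_1)$. Hence both $P_i/P$ are regular at $p$ exactly when $\deg\phi\le1$, and our extension is a spectral sheaf.

For any spectral sheaf, the sections $1,\partial$ define an injection $\kO^2\to\kF$ which is bijective on global sections. Its cokernel $\kT$ restricts to $T$ on $X_0$, and $H^0(\kT)$ embeds into $H^1(\kO^2)\cong\CC^2$. As $T$ already has length two, $\kT=T$.
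\end{proof}

\subsection{The two matrices}
Let $\sL$ and $\sM$ be the matrices of right multiplication by $L$ and $M$ on $\gD/N$. Their rows are the coordinates of the images of $D$ and $\partial D$ in the basis $D,\partial D$. By construction,
\begin{equation}\label{E:relations}
\sL\sM=\sM\sL,\qquad \sM^2=h(\sL),
\end{equation}
and $x,y$ act on $T$ by $\sL(0),\sM(0)$. For $g\in\Cz$, put
$$
J(g)=\begin{pmatrix} g' & -2g\\ g''+2ug & -g'\end{pmatrix},\qquad
\det J(g)=4ug^2+2gg''-g'^2.
$$
This matrix is familiar from the zero curvature form of the KdV hierarchy. We have $J(g)^2=-\det J(g)$ and
\begin{equation}\label{E:rho}
\bigl(\det J(v)\bigr)'=4v\rho,\qquad\text{where}\quad \rho=\tfrac12v'''+2uv'+u'v.
\end{equation}

\begin{theorem}\label{T:matrices}
We have $M=2L^{\frac32}_+$ and
$$
2\sL=-w+J(v),\qquad 2\sM=-2\rho-H,
$$
where
$$
H=J(w')+\begin{pmatrix} 2v^2 & 0\\ 6v(v'+w)-2\rho' & -2v^2\end{pmatrix}.
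$$
\end{theorem}

\begin{proof}
\underline{Step 1} (Division of $M$ by $L$). We claim that
\begin{equation}\label{E:V}
M=2DL+V,\qquad V=2v\,\partial D+(w-v')D-w'\partial+\sigma,
\end{equation}
where $\sigma=\rho+\frac12w''+3v^2$.

Let $L^{\frac12}=D+S$ be the monic pseudo--differential square root of $L$ \cite{Schur}. The difference $R=M-2L^{\frac32}$ satisfies $MR+2RL^{\frac32}=-g_2L-g_3$. Thus $\ord R+6\le4$, and $M=2L^{\frac32}_+$.

From $E=DS+SD+S^2$ we see that $S=v\partial^{-1}+\dots$. Hence $C=[D,S]$ has order at most zero. Since $2SD=E-C-S^2$, we get
$$
M-2DL=(2SL)_+=\bigl((E-C-S^2)D+2SE\bigr)_+=ED-(CD)_++3v^2.
$$
Write $(CD)_+=\alpha D+\beta\partial+\gamma$, so that $C=\alpha+\beta\partial^{-1}+\dots$. In the identity $[D,E]=2CD+[D,C]+[D,S^2]$, the last term has negative order. Therefore
$$
[D,E]=2\alpha D+(2\beta+2\alpha')\partial+2\gamma+\alpha''+2\beta'.
$$
On the other hand, the Leibniz rule gives
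$$
[D,E]=4v'D+(4v''+2w')\partial+v'''+w''-2u'v-4uv'.
$$
So $\alpha=2v'$, $\beta=w'$ and $\gamma=-\rho-\frac12w''$, which proves \eqref{E:V}.

\smallskip
\noindent
\underline{Step 2} (The matrix $\sL$). Multiply $V$ on the left by $\partial$, using the rules $\partial^2=D-u$ and $\partial^2D=L-E-uD$:
\begin{equation}\label{E:dV}
\begin{split}
\partial V={}&2vL+(w+v')\partial D-(v''+2uv)D\\
&+(\sigma-w''-4v^2)\partial+\sigma'+uw'-2v(v'+w).
\end{split}
\end{equation}
Let $\equiv$ denote congruence modulo $N$. Since $M,\partial M\in N$, we obtain the rows of $2\sL$:
\begin{align*}
2DL&\equiv-V\equiv(v'-w)D-2v\,\partial D,\\
2\partial DL&\equiv-\partial V\equiv(v''+2uv)D-(v'+w)\partial D.
\end{align*}

\smallskip
\noindent
\underline{Step 3} (The matrix $\sM$). Put $\tau=\rho+\frac12w''+v^2$. Multiply \eqref{E:dV} on the left by $\partial$ and add $uV$. The same rules give
\begin{align*}
DV={}&(2v\partial+3v'+w)L+w'\partial D+\bigl(\sigma-w''-4v^2-(v''+2uv)'-2uv'\bigr)D\\
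&+\bigl((2\sigma-w''-4v^2)'-4v(v'+w)\bigr)\partial+r
\end{align*}
for some $r\in\Cz$. The coefficients of $D$ and $\partial$ simplify to $-\tau$ and $2\rho'-4vw$. As $DM=2(L-E)L+DV$, this yields
$$
DM=2L^2+(v'-w-2v\partial)L+w'\partial D-\tau D+(2\rho'-4vw)\partial+r.
$$
In particular, $DM\equiv-\tau D+w'\partial D$, which is the first row of $\sM$. For the second row, multiply the last display on the left by $\partial$ and substitute $2DL$ from Step 2:
\begin{align*}
\partial DM&\equiv-2vDL+(w''-\tau)\partial D+(2\rho'-4vw-uw'-\tau')D\\
&\equiv\bigl(\rho'-\tfrac12w'''-uw'-3v(v'+w)\bigr)D+\bigl(\tfrac12w''+v^2-\rho\bigr)\partial D.\qedhere
\end{align*}
\end{proof}

\section{Sheaves on a Weierstra\ss{} cubic with a given torsion quotient}\label{S:sheaves}

\subsection{Universal extensions}
The next construction goes back to Atiyah \cite{At}; for singular cubics, see \cite{FMW,BK}. It is the inverse Fourier--Mukai transform of \cite{BZ}. The little that we need about it has a direct proof.

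\begin{lemma}\label{L:G}
Let $T$ be any torsion sheaf of length $n$ on $X$. Up to isomorphism, there is exactly one sheaf $\kG=\GG(T)$ with $\dim H^0(\kG)=n$ which fits into an exact sequence $0\to\kO^n\to\kG\to T\to0$. It is torsion free, satisfies $H^1(\kG)=0$, and determines $T$. The operation $\GG$ preserves direct sums and indecomposability.
\end{lemma}

\begin{proof}
The dualizing sheaf of a plane cubic is $\kO$. By Serre duality \cite[III.7]{Hartshorne}, sending an extension to its connecting map is thus an isomorphism
$$
\Ext^1(T,\kO^n)\lar\Hom_\CC\bigl(H^0(T),H^1(\kO)^n\bigr).
$$
Both $H^0(T)$ and $H^1(\kO)^n$ have dimension $n$. So $\dim H^0(\kG)=n$ if and only if the connecting map is bijective, and then $H^1(\kG)=0$. The bijections form a single orbit under the automorphism group $\mathsf{GL}_n(\CC)$ of $\kO^n$. This gives existence, uniqueness and compatibility with direct sums.

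All global sections of $\kG$ lie in $\kO^n$. Hence $\kG$ has no torsion, and $T$ is the cokernel of the evaluation map $H^0(\kG)\otimes\kO\to\kG$. A decomposition of $\kG$ therefore induces one of $T$. A non--zero summand of $\kG$ cannot contribute zero to $T$, since it would then be a trivial bundle and have $H^1\ne0$.
\end{proof}

By Lemma \ref{L:T}, the spectral sheaf is $\kF\cong\GG(T)$ for $T=\gD/(N+z\gD)$. For a non--zero ideal $I\subset\gB$, let $\kI$ be the kernel of $\kO\to\gB/I$.

\begin{lemma}\label{L:free}
The sheaf $\kG=\GG(\gB/I)$ is locally free if and only if $I$ is invertible. In that case $\det(\kG)\cong\kI^{-1}$.
\end{lemma}

\begin{proof}
If $\kG$ is locally free, then the determinant of $\kO^n\to\kG$ locally generates the Fitting ideal of $\kO/\kI$. This ideal does not depend on the presentation \cite[Section 20.2]{Eisenbud}, so it equals $\kI$. Thus $\kI\cong\det(\kG)^{-1}$. Conversely, if $I$ is invertible, then the stalks of $\kO/\kI$, and hence those of $\kG$, have finite projective dimension. The latter have depth one, so they are free by the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Eisenbud}.
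\end{proof}

We describe ideals by pairs of polynomials, as in the Jacobi--Mumford description of divisors on hyperelliptic curves \cite{Tata}.

\begin{lemma}\label{L:ideal}
Let $a,b\in\CC[x]$, where $a$ is monic of degree two and $\deg b\le1$. Suppose that $h=b^2+4(x-\xi)a$ with $\xi\in\CC$, and put $I=(a,y+b)\subset\gB$ and $\bar q=(\xi,b(\xi))$.
\begin{enumerate}
\item If $a(\xi)=b(\xi)=0$, then $\bar q$ is singular and $I$ is not invertible.
\item Otherwise, $\bar q$ is smooth, $I$ is invertible and $\kI^{-1}\cong\kO([p]+[\bar q])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\bar q$ is singular when $b(\xi)=h'(\xi)=0$, that is, when $a(\xi)=b(\xi)=0$. The maximal ideal of $\imath(\bar q)$ is $\idm=(x-\xi,y+b)$, and $X_0$ is defined by the polynomial
$$
\Phi=(y+b)(y-b)-4(x-\xi)a.
$$

(1) Let $\tilde I,\tilde\idm\subset\CC[x,y]$ be the preimages of $I,\idm$. Here $\Phi\in\tilde\idm\tilde I$, so $I/\idm I=\tilde I/\tilde\idm\tilde I$. This space has dimension two, because $\tilde I\subset\tilde\idm$ has height two.

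(2) The relation $\Phi=0$ gives $I\idm=(y+b)\cdot(a,b,x-\xi,y)=(y+b)$. Since $y+b$ has a triple pole at $p$, we get $\kI^{-1}\cong\kO(3[p]-[\imath(\bar q)])\cong\kO([p]+[\bar q])$.
\end{proof}

\subsection{Sheaves of rank one and two}\label{SS:names}
We now identify the sheaves in terms of which the answer is stated in \cite{BZ}.

\smallskip
\noindent
1.~For a smooth point $q$, we have $\GG(\CC_q)\cong\kO([q])$. Likewise $\GG(\CC_s)\cong\kS:=\pi_*\kO_{\PP^1}$, where $\pi$ is the normalization map. Indeed, each of these sheaves contains $\kO$ with the required quotient and has a one--dimensional space of sections.

\smallskip
\noindent
2.~The Atiyah bundle $\kA$ is the non--split extension of $\kO$ by $\kO$. For a smooth point $q\in X_0$, we have $\GG(\gB/\idm_q^2)\cong\kA\otimes\kO([q])$. Indeed, $H^1(\kO([q]))=0$, so by the snake lemma the evaluation map of $\kA\otimes\kO([q])$ is injective, and its cokernel is an extension of $\CC_q$ by $\CC_q$. If this extension split, Lemma \ref{L:G} would give $\kA\cong\kO^2$.

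\smallskip
\noindent
3.~Let $X$ be singular at $s=(\lambda,0)$, so that $h=4(x-\lambda)^2(x+2\lambda)$. The ideals of codimension two supported at $s$ correspond to lines in $\idm_s/\idm_s^2$. They are
$$
I_\theta=\bigl((x-\lambda)^2,\;y+\theta(x-\lambda)\bigr)\quad(\theta\in\CC),\qquad I_\infty=(x-\lambda).
$$
By Lemma \ref{L:G}, the sheaves $\GG(\gB/I_\theta)$ are indecomposable and pairwise non--isomorphic. For $\theta\in\CC$, the point $\bar q$ of Lemma \ref{L:ideal} is $q_\theta=\bigl(\frac14\theta^2-2\lambda,\,\theta(\frac14\theta^2-3\lambda)\bigr)$. We put $q_\infty=p$, in accordance with $\kI_\infty^{-1}\cong\kO(2[p])$. Then $\theta\mapsto q_\theta$ is the parametrization of $X$ by the slopes of lines through $s$. Hence, for each smooth point $q\in X$, exactly one of our sheaves is locally free with determinant $\kO([p]+[q])$. It is denoted by $\kB_q$. The remaining ones have $\theta^2=12\lambda$ and are not locally free. There are two of them, $\kU_\pm$, on a nodal curve $(\lambda\ne0)$, and one, $\kU$, on the cuspidal curve.

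\section{Classification of the spectral sheaves}\label{S:main}

From now on, $T=\gD/(N+z\gD)$ and $Z$ is the support of $T$. If one of $\sL(0),\sM(0)$ is not scalar, then $T$ is cyclic. In that case $T\cong\gB/I$ for any ideal $I$ of codimension two annihilating $T$.

\subsection{Gr\"unbaum's parameters}
The formulae for $c_0,c_1,c_2$ below are due to Gr\"unbaum \cite{Grun}, and the polynomials $a,b$ are those used in \cite{PrW,BZ}. We deduce them from \eqref{E:relations}.

\begin{proposition}\label{P:Grun}
\begin{enumerate}
\item If $v=0$, then $\sL=-\frac12w$, $\sM=-\frac12J(w')$ and
\begin{equation}\label{E:sa}
\det J(w')=-4h\bigl(-\tfrac12w\bigr).
\end{equation}
\item If $v\ne0$, define $f$ by $f'=v$ and $f(0)=0$. There are unique constants $K_{10},K_{11},K_{12},K_{14}$ such that
\begin{equation}\label{E:nsa}
\begin{split}
w&=K_{12}+K_{11}f-f^2,\\
\det J(f')&=K_{14}-2K_{10}f+6K_{12}f^2+2K_{11}f^3-f^4.
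\end{split}
\end{equation}
Put $\xi=K_{12}+\frac14K_{11}^2$ and
$$
a=\bigl(x+\tfrac12K_{12}\bigr)^2+\tfrac14K_{14},\qquad b=K_{11}\bigl(x+\tfrac12K_{12}\bigr)-\tfrac12K_{10}.
$$
Then $a$ and $y+b$ annihilate $T$, and $h=b^2+4(x-\xi)a$.
\end{enumerate}
\end{proposition}

Since $\det J(g)=2c_2g^2+2gg''-g'^2$, solving \eqref{E:sa} (when $w'\ne0$) and \eqref{E:nsa} for $c_2$ gives Gr\"unbaum's expressions. In the first case his parameters are $f=w$, $K_2=2g_3$ and $K_3=-\frac12g_2$.

\begin{proof}
(1) Put $v=0$ in Theorem \ref{T:matrices} and use $\sM^2=h(\sL)$.

(2) The traceless matrices $H$ and $J(v)\ne0$ commute. Hence $H=kJ(v)$ for a Laurent series $k$. The first row gives $w'=kv$ and $w''+2v^2=kv'$. Therefore $k'=-2v$ and $w'''=kv''-6vv'$. The lower left entry now gives $\rho'=3vw$. We integrate these equations in turn:
$$
k=K_{11}-2f,\quad w=K_{12}+K_{11}f-f^2,\quad \rho=-\tfrac12K_{10}+3K_{12}f+\tfrac32K_{11}f^2-f^3.
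$$
Integrating \eqref{E:rho} completes \eqref{E:nsa}. The constants are unique since $f$ is not constant.

Put $\tilde a=(x+\frac12w)^2+\frac14\det J(v)$ and $\tilde b=k\cdot(x+\frac12w)+\rho$. These polynomials specialize to $a$ and $b$ at $z=0$. By Theorem \ref{T:matrices}, $\tilde a$ is the minimal polynomial of $\sL$ and $\sM=-\tilde b(\sL)$. So $a$ and $y+b$ annihilate $T$. By \eqref{E:relations}, the monic polynomial $\tilde a$ divides $h-\tilde b^2$ in $\Cz[x]$. Hence $a$ divides $h-b^2$, and the coefficients of $x^3$ and $x^2$ show that the quotient is $4(x-\xi)$.
\end{proof}

The next lemma decides when $T$ fails to be cyclic.

\begin{lemma}\label{L:nu}
Let $0\ne\phi\in z\Cz$ satisfy $\det J(\phi')=\Pi(\phi)$ for a polynomial $\Pi$ over $\CC$, and let $\nu$ be the order of vanishing of $\phi'$ at $z=0$. Then $\nu\le3$. The matrix $J(\phi')$ vanishes at $z=0$ if and only if $\nu=3$, and in that case $0$ is a simple root of $\Pi$.
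\end{lemma}

\begin{proof}
By its definition, $J(\phi')$ vanishes at $z=0$ exactly when $\nu\ge3$. If this holds and $\phi'=cz^\nu+\dots$, then $\det J(\phi')=\nu(\nu-2)c^2z^{2\nu-2}+\dots$. Thus $2\nu-2=m(\nu+1)$, where $m$ is the multiplicity of $0$ as a root of $\Pi$. The only solution is $m=1$, $\nu=3$.
\end{proof}

\subsection{Self--adjoint operators}

\begin{theorem}\label{T:sa}
Let $c_1=0$. Put $\lambda=-\frac12c_0(0)$ and $q_\pm=\bigl(\lambda,\pm\sqrt{h(\lambda)}\bigr)$. Then $Z=\{q_+,q_-\}$.

If $c_0$ is constant, then $h=(2x+c_0)^2(x-c_0)$ and $\kF\cong\kS\oplus\kS$.

Otherwise, the order of vanishing $\nu$ of $c_0'$ at $z=0$ is at most three. The sheaf $\kF$ is locally free with determinant $\kO(2[p])$, it satisfies $\kF\cong\imath^*(\kF^\vee)\otimes\kO(2[p])$, and it is given as follows.
\begin{enumerate}
\item If $q_+\ne q_-$, then $\kF\cong\kO([q_+])\oplus\kO([q_-])$.
\item If $q_+=q_-=q$ is smooth, then $\kF\cong\kA\otimes\kO([q])$ for $\nu\le2$, and $\kF\cong\kO([q])^{\oplus2}$ for $\nu=3$.
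\item If $q_+=q_-=s$, then $\kF\cong\kB_p$.
\end{enumerate}
For $\nu=1$ only (1) occurs, for $\nu=2$ only (2) and (3), and for $\nu=3$ only (2). Case (2) does not occur on the cuspidal curve.
\end{theorem}

\begin{proof}
By Proposition \ref{P:Grun}(1), $x$ acts on $T$ as $\lambda$, and $y$ acts by the traceless matrix $-\frac12J(w')|_{z=0}$, whose square is $h(\lambda)$. This gives $Z$.

If $w$ is constant, then \eqref{E:V} reads $M=D(2L+w)$, where $D^2=L-w$. So $h$ is as stated and $(\lambda,0)=s$. Since $J(w')=0$, we have $T\cong\CC_s^2$ and $\kF\cong\kS\oplus\kS$.

Otherwise, by \eqref{E:sa}, Lemma \ref{L:nu} applies to $\phi=w-w(0)$ and $\Pi(t)=-4h(\lambda-\frac12t)$.

\smallskip
\noindent
\underline{Case 1}. If $\nu\le2$, then $y$ does not act as a scalar, so $T\cong\gB/(x-\lambda)$. In the situations (1), (2), (3), this module is $\CC_{q_+}\oplus\CC_{q_-}$, $\gB/\idm_q^2$, $\gB/I_\infty$, respectively. Section \ref{SS:names} gives $\kF$.

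\smallskip
\noindent
\underline{Case 2}. If $\nu=3$, then $y$ acts as zero and $\lambda$ is a simple root of $h$. So $q=(\lambda,0)$ is smooth, $T\cong\CC_q^2$ and $\kF\cong\kO([q])^{\oplus2}$.

\smallskip
In both cases $\det(\kF)\cong\kO(2[p])$ and $\imath^*T\cong T$. Hence $\kF^\vee\otimes\kO(2[p])\cong\kF\cong\imath^*\kF$. For $\nu\ge1$, equation \eqref{E:sa} gives $4h(\lambda)=w''(0)^2$, so that $q_+\ne q_-$ exactly when $\nu=1$. Finally, (2) requires a simple root of $h$, and $4x^3$ has none.
\end{proof}

\begin{example}
For Dixmier's operators \eqref{E:Dixmier}, we have $\sL(0)=0$ and $\sM(0)=\left(\begin{smallmatrix}0&2\\-2\kappa&0\end{smallmatrix}\right)$. Thus $\kF\cong\kB_p$ for $\kappa=0$.
\end{example}

\subsection{Non--self--adjoint operators}
Let $c_1\ne0$, and let $\nu$ be the order of vanishing of $c_1=f'$ at $z=0$. In the notation of Proposition \ref{P:Grun}(2), let $\lambda_1,\lambda_2$ be the roots of $a$, and put
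$$
q_i=\bigl(\lambda_i,-b(\lambda_i)\bigr),\quad \Delta=6K_{12}+K_{11}^2,\quad
\bar q=\bigl(K_{12}+\tfrac14K_{11}^2,\;\tfrac14K_{11}\Delta-\tfrac12K_{10}\bigr).
$$

\begin{theorem}\label{T:nsa}
We have $Z=\{q_1,q_2\}$ and $\nu\le3$. If $\nu\le2$, then $T\cong\gB/(a,y+b)$. If $\nu=3$, then $K_{14}=0\ne K_{10}$. The sheaf $\kF$ fails to be locally free if and only if
\begin{equation}\label{E:notfree}
K_{10}=\tfrac12K_{11}\Delta\quad\text{and}\quad K_{14}=-\tfrac14\Delta^2.
\end{equation}
When it is locally free, $\det(\kF)\cong\kO([p]+[\bar q])$. Its isomorphism class is as follows.
\begin{enumerate}
\item Let $K_{14}\ne0$. If \eqref{E:notfree} fails, then $q_1\ne q_2$ are smooth and $\kF\cong\kO([q_1])\oplus\kO([q_2])$. If \eqref{E:notfree} holds, then $Z=\{s,q\}$ and
$$
\kF\cong\kS\oplus\kO([q]),\qquad q=\bigl(-2K_{12}-\tfrac14K_{11}^2,\;\tfrac12K_{11}\Delta\bigr).
$$
\item Let $K_{14}=0\ne K_{10}$. Then $q_1=q_2=q=(-\frac12K_{12},\frac12K_{10})$ is smooth. We have $\kF\cong\kA\otimes\kO([q])$ for $\nu\le2$, and $\kF\cong\kO([q])^{\oplus2}$ for $\nu=3$.
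\item Let $K_{14}=K_{10}=0$. This happens exactly when $X$ is singular and $Z=\{s\}$. Then $h=4(x+\frac12K_{12})^2(x-K_{12})$ and
$$
T\cong\gB\big/\Bigl(\bigl(x+\tfrac12K_{12}\bigr)^2,\;y+K_{11}\bigl(x+\tfrac12K_{12}\bigr)\Bigr).
$$
If $\Delta\ne0$, then $\kF\cong\kB_{\bar q}$. If $\Delta=0=K_{12}$, then $\kF\cong\kU$. If $\Delta=0\ne K_{12}$, then $\kF$ is the one of the two sheaves $\kU_\pm$ with parameter $\theta=K_{11}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:Grun}(2), the ideal $I=(a,y+b)$ has codimension two and annihilates $T$. Since $\xi+\frac12K_{12}=\frac14\Delta$, we have
$$
a(\xi)=\tfrac1{16}\Delta^2+\tfrac14K_{14},\qquad b(\xi)=\tfrac14K_{11}\Delta-\tfrac12K_{10}.
$$
So $\bar q=(\xi,b(\xi))$, and \eqref{E:notfree} says that $a(\xi)=b(\xi)=0$. By Lemma \ref{L:ideal}, $I$ is invertible exactly when \eqref{E:notfree} fails, and then $\kI^{-1}\cong\kO([p]+[\bar q])$. By \eqref{E:nsa}, Lemma \ref{L:nu} applies to $\phi=f$. In particular, $\nu\le3$.

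\smallskip
\noindent
\underline{Case 1}. Let $\nu\le2$. Then $\sL(0)$ is not scalar, so $T\cong\gB/I$. This gives $Z$, and Lemma \ref{L:free} gives the claims on local freeness and on the determinant. It remains to look up $\GG(\gB/I)$ in Section \ref{SS:names}.

If $K_{14}\ne0$, then $a$ has distinct roots and $\kF\cong\GG(\CC_{q_1})\oplus\GG(\CC_{q_2})$. This sheaf is locally free exactly when both points are smooth. Under \eqref{E:notfree}, the roots of $a$ are $-\frac12K_{12}\pm\frac14\Delta$. They give the singular point $(\xi,0)$ and the point $q$ of (1).

If $K_{14}=0\ne K_{10}$, then $Z$ consists of the point $q$ of (2). It is smooth because its second coordinate is not zero, and hence $I=\idm_q^2$.

If $K_{14}=K_{10}=0$, then $h=b^2+4(x-\xi)a$ has the form stated in (3). So $s=(-\frac12K_{12},0)$ and $I=I_\theta$ with $\theta=K_{11}$. Condition \eqref{E:notfree} reduces to $\Delta=0$.

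\smallskip
\noindent
\underline{Case 2}. Let $\nu=3$. Lemma \ref{L:nu} gives $K_{14}=0\ne K_{10}$. As above, $I=\idm_q^2$ with $q$ smooth, so \eqref{E:notfree} fails. Both $\sL(0)$ and $\sM(0)=-b(\sL(0))$ are scalar. Hence $T\cong\CC_q^2$ and $\kF\cong\kO([q])^{\oplus2}$, whose determinant is again $\kI^{-1}$.
\end{proof}

\begin{corollary}
The sheaf $\kF$ is indecomposable and not locally free if and only if there are $\varrho\in\CC$ and $0\ne f\in z\Cz$ with
$$
c_0=-f^2+\varrho f-\frac{\varrho^2}6,\quad c_1=f',\quad
c_2=\frac{2\varrho f^3-\varrho^2f^2-f^4+f''^2-2f'f'''}{2f'^2}.
$$
The last expression is regular at $z=0$ exactly when either $f'(0)\ne0$, or $f'(0)=f''(0)=f^{(4)}(0)=0\ne f'''(0)$.
\end{corollary}

\begin{proof}
By Theorems \ref{T:sa} and \ref{T:nsa}, the condition on $\kF$ means that $c_1\ne0$ and $K_{10}=K_{14}=\Delta=0$. Put $\varrho=K_{11}$ in \eqref{E:nsa}. If $f'=z^\nu g$ with $g(0)\ne0$, then $f/f'$ is regular, and the polar part of $-2c_2$ is $\nu(\nu-2)z^{-2}+2\nu\frac{g'(0)}{g(0)}z^{-1}$. It vanishes exactly when $\nu=0$, or $\nu=2$ and $g'(0)=0$.
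\end{proof}

\subsection{Summary}
The table collects Theorems \ref{T:sa} and \ref{T:nsa}. It holds for every cubic $X$, so it contains the smooth case of \cite{PrW} as well as the singular case of \cite{BZ}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Operator & Condition & Spectral sheaf\\
\hline
$c_1=0$, $c_0'=0$ & & $\kS\oplus\kS$\\
\hline
$c_1=0$, $c_0'\ne0$ & $h(\lambda)\ne0$ & $\kO([q_+])\oplus\kO([q_-])$\\
& $h(\lambda)=0\ne h'(\lambda)$, $\nu\le2$ & $\kA\otimes\kO([q])$\\
& $\nu=3$ & $\kO([q])\oplus\kO([q])$\\
& $h(\lambda)=h'(\lambda)=0$ & $\kB_p$\\
\hline
$c_1\ne0$ & $K_{14}\ne0$, \eqref{E:notfree} fails & $\kO([q_1])\oplus\kO([q_2])$\\
& $K_{14}\ne0$, \eqref{E:notfree} holds & $\kS\oplus\kO([q])$\\
& $K_{14}=0\ne K_{10}$, $\nu\le2$ & $\kA\otimes\kO([q])$\\
& $\nu=3$ & $\kO([q])\oplus\kO([q])$\\
& $K_{14}=K_{10}=0\ne\Delta$ & $\kB_{\bar q}$\\
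& $K_{14}=K_{10}=\Delta=0$ & $\kU_\pm$ or $\kU$\\
\hline
\end{tabular}
\end{center}

\smallskip
In particular, $\kS\oplus\kS$ occurs only in the first row. Since $\bar q\ne p$, the sheaf $\kF$ is locally free with determinant $\kO(2[p])$ precisely when $c_1=0$ and $c_0'\ne0$.

\begin{remark}
Two signs in Theorem \ref{T:nsa} differ from those printed in the arXiv version of \cite{BZ}, and both appear to be misprints there. In \cite[Theorem 3.11(3)]{BZ}, the second coordinate of $q$ has the opposite sign. The proof there defines this coordinate as the value of $-b$, which is $+\frac12K_{11}\Delta$. In \cite[Theorem 3.16(3)]{BZ}, the second generator of the ideal is $y-K_{11}(x+\frac12K_{12})$. By Lemma \ref{L:ideal}, that would replace $\bar q$ by $\imath(\bar q)$, whereas the point $\bar q$ in \cite[Theorem 3.16(2)]{BZ} agrees with ours.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At} M.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

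\bibitem{BK} I.~Burban, B.~Kreu\ss{}ler, \emph{Fourier--Mukai transforms and semi--stable sheaves on nodal Weierstra\ss{} cubics}, J. Reine Angew. Math. \textbf{584} (2005), 45--82.

\bibitem{BZ} I.~Burban, A.~Zheglov, \emph{Fourier--Mukai transform on Weierstrass cubics and commuting differential operators}, Internat. J. Math. \textbf{29} (2018), no.~10, 1850064. Statement numbers refer to arXiv:1602.08694.

\bibitem{Dixmier} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{FMW} R.~Friedman, J.~Morgan, E.~Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999), 279--401.

\bibitem{Grun} F.~A.~Gr\"unbaum, \emph{Commuting pairs of linear ordinary differential operators of orders four and six}, Phys. D \textbf{31} (1988), 424--433.

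\bibitem{GZ} J.~Guo, A.~Zheglov, \emph{Normal forms for ordinary differential operators, III}, arXiv:2506.19799.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{KN} I.~Krichever, S.~Novikov, \emph{Holomorphic bundles over algebraic curves and nonlinear equations}, Russian Math. Surveys \textbf{35} (1980), no.~6, 53--79.

\bibitem{Mumford} D.~Mumford, \emph{An algebro--geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg de Vries equation and related non--linear equations}, Proc. Internat. Sympos. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 115--153.

\bibitem{Tata} D.~Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.

\bibitem{PRZ} E.~Previato, S.~L.~Rueda, M.--A.~Zurro, \emph{Commuting ordinary differential operators and the Dixmier test}, SIGMA \textbf{15} (2019), 101.

\bibitem{PrW} E.~Previato, G.~Wilson, \emph{Differential operators and rank 2 bundles over elliptic curves}, Compositio Math. \textbf{81} (1992), 107--119.

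\bibitem{Schur} I.~Schur, \emph{\"Uber vertauschbare lineare Differentialausdr\"ucke}, Sitzungsber. Berliner Math. Ges. \textbf{4} (1905), 2--8.

\end{thebibliography}

\end{document}
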